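\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[ruled,noline,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Cov}{\mathit{Cov}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\maxgap}{\mathsf{maxgap}}
\newcommand{\sd}{\mathsf{depth}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\Pref}{\textnormal{\textsc{CoveringPref}}}
\newcommand{\shcov}{\textnormal{\textsc{MinCover}}}
\newcommand{\allcov}{\textnormal{\textsc{AllCovers}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\querybox}[3]{\begin{center}\fbox{\begin{minipage}{0.85\textwidth}
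\textsc{#1}\par\smallskip\textbf{Input:} #2\par\smallskip\textbf{Query:} #3
\end{minipage}}\end{center}}

\begin{document}

\title{Internal Quasiperiod Queries without Seeds or Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crochemore et al.\ (SPIRE 2020) showed that a text of length $n$ can be preprocessed in $\Oh(n\log n)$ time and space so that the shortest cover of any factor is found in $\Oh(\log n\log\log n)$ time, and all its covers in $\Oh(\log n(\log\log n)^2)$ time. We give a short proof of this theorem. The preprocessing evaluates one recurrence on suffix trees, and a query makes at most two passes over the borders of the factor, grouped by length. Both kinds of queries reduce to $\Oh(\log n)$ weighted ancestor queries. With constant-time weighted ancestors, both take $\Oh(\log n)$ time.
\end{abstract}

\section{Introduction}
A string $C$ is a \emph{cover}, or a quasiperiod, of a string $S$ if each position of $S$ belongs to an occurrence of $C$ in $S$. For a single string, linear time suffices to find the shortest cover~\cite{AFI}, all covers~\cite{MS}, and the shortest and the longest proper covers of all prefixes~\cite{Bre,LS}. More recent algorithms find all covers in sublinear time for packed strings~\cite{RZ}, or in logarithmic working space~\cite{BG}.

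In the \emph{internal} setting, $S$ is a factor of a preprocessed text $T$ and is specified by its endpoints. The borders and periods of $S$ can then be reported in $\Oh(\log n)$ time~\cite{KRRW}. The same question for covers was raised by Crochemore, Iliopoulos, Radoszewski, Rytter, Straszy\'nski, Wale\'n and Zuba~\cite{IQQ}. Following them, we write $\allcov(S)$ for the set of lengths of covers of $S$, and $\shcov(S)$ for its minimum.

\querybox{Internal quasiperiod queries}{A text $T$ with $n$ letters}{Given $S=T[i\dd j]$, return $\shcov(S)$, or return $\allcov(S)$ as $\Oh(\log n)$ disjoint arithmetic progressions}

Let $\gamma_n$ be the cost of a weighted ancestor query in a suffix tree. The solution of~\cite{IQQ} has $\Oh(n\log n)$ preprocessing time and space. It answers $\shcov$ queries in $\Oh(\gamma_n\log n)$ time and $\allcov$ queries in $\Oh(\gamma_n\log n\log\log n)$ time, with $\gamma_n=\Oh(\log\log n)$. Later, $\gamma_n=\Oh(1)$ became available~\cite{BKPR}. We know of no other proof of these bounds. A related index of Akram and Mieno~\cite{AM} reports clusters of nearby occurrences of an explicitly given pattern in a factor, using $\Oh(n\log^2 n)$ space.

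\paragraph{Our results.}
We prove the following in the word RAM model with words of $\Omega(\log n)$ bits.

\begin{theorem}\label{main}
A text of length $n$ can be preprocessed in $\Oh(n\log n)$ time and space so that $\shcov$ and $\allcov$ queries are both answered in $\Oh(\gamma_n\log n)$ time.
\end{theorem}

Already with $\gamma_n=\Oh(\log\log n)$ this implies both bounds of~\cite{IQQ}, and it improves the second by a factor of $\log\log n$. So the simplification does not depend on any newer tool. With $\gamma_n=\Oh(1)$ the query time is $\Oh(\log n)$, and the off-line results of~\cite{IQQ} follow as well (Corollary~\ref{offline}).

\paragraph{Our approach.}
We test a border of $S$ against intervals of positions of $T$, and we let its occurrences stick out of the interval. The tests for different intervals are then independent. They are also monotone: if a string passes a test, so do all its covers. We move from both ends of $S$ towards the middle, through intervals of doubling length, and keep the surviving borders on a stack. Each of them turns out to be a cover of the next one, so only the top has to be tested. This decides the first border of each arithmetic progression of borders. A second pass, with the same kind of test, finds where the covers end in each progression.

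These two passes replace the search for longest covered prefixes, the recursive refinement of chains, and the data structure on runs grouped by Lyndon roots in~\cite{IQQ}. The linear-time seeds algorithm~\cite{seeds}, on which the preprocessing in~\cite{IQQ} rests, is replaced by a maximum of three numbers (Lemma~\ref{gaps}(b)).

Several ideas come from earlier work. From~\cite{IQQ} we keep the use of one annotated suffix tree per basic interval and the telescoping of costs between consecutive covers. Lemma~\ref{cut} is a variant of their observation that the shortest run limits the periodic covers. Gaps between occurrences at suffix tree nodes are a classical tool for covers and seeds~\cite{BIP,IMP}. The stack is akin to the elimination of prefixes in the cover tree of Li and Smyth~\cite{LS}, and borders are also handled progression by progression in~\cite{IQQ,RZ,BG}.

\section{Preliminaries}
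The letters of $T=T[1\dd n]$ are integers in $[1\dd n]$; sorting achieves this within our preprocessing time. A \emph{border} of $S$ is a non-empty string that is a prefix and a suffix of $S$. We count $S$ among its own borders and covers. Every cover is a border, and of two borders of $S$ the shorter is a border of the longer. A string $U$ is \emph{primitive} if it is not a power of a shorter string. It is a standard fact that a primitive $U$ occurs in $U^\infty=UUU\cdots$ only at offsets divisible by $|U|$.

For a non-empty string $C$, let $\Occ(C)$ be the set of starting positions of its occurrences in the whole text $T$, and let
\[\Cov(C)=\bigcup_{x\in\Occ(C)}[x\dd x+|C|).\]

\begin{observation}\label{mono}
If $C$ is a cover of $D$, then $\Cov(D)\subseteq\Cov(C)$, and $C$ is a cover of every string of which $D$ is a cover.
\end{observation}

We cite two tools. Neither concerns covers, and the proof in~\cite{IQQ} relies on both.

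\subsection{Suffix Trees and Weighted Ancestors}
The suffix tree of a string $W$ is the compact trie of the suffixes of $W\$$, where $\$$ is an end marker. By $\sd(v)$ we denote the length of the string spelled from the root to a node $v$. The \emph{locus} of a factor $C$ of $W$ is the highest explicit node whose string has the prefix $C$. The leaves in its subtree correspond to the occurrences of $C$ in $W$. Finding the locus from the endpoints of one occurrence is a weighted ancestor query.

\begin{lemma}\label{WA}
Let $W$ be a string of length $m\le n$ over $[1\dd m]$. Its suffix tree can be built in $\Oh(m)$ time~\cite{Far}. Moreover:
\begin{enumerate}[(a)]
\item After $\Oh(m)$-time preprocessing, the locus of a factor can be found in time $\gamma_n$. One can take $\gamma_n=\Oh(\log\log n)$ by~\cite{ALLS}, and $\gamma_n=\Oh(1)$ by~\cite{BKPR}.
\item The loci of $q$ factors given in a batch can be found in $\Oh(m+q)$ time~\cite[Section 7.1]{seeds}.
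\end{enumerate}
\end{lemma}

\subsection{Border Queries}
Let $B_k(S)$ be the set of border lengths of $S$ that lie in $[2^k\dd 2^{k+1})$. Computing it is a special case of a Prefix-Suffix Query of~\cite{KRRW}. Computing it for all $k$ is a period query.

\begin{lemma}[\cite{KRRW}]\label{borders}
The set $B_k(S)$ is a possibly empty arithmetic progression. After deterministic $\Oh(n)$-time preprocessing, it can be computed in $\Oh(1)$ time for any factor $S$ of $T$ and any $k$.
\end{lemma}

\section{Covering a Basic Interval}
A \emph{basic interval} of \emph{level} $k$ is an interval of the form $(q2^k\dd(q+1)2^k]$, for an integer $q$, that is contained in $[1\dd n]$. The \emph{window} of a basic interval $I=[a\dd b]$ is the factor of $T$ at positions $[a-2|I|\dd b+2|I|]\cap[1\dd n]$. Our data structure supports one query.

\querybox{Longest Covering Prefix Query ($\Pref(I,C)$)}{A basic interval $I$ and a string $C$ with $1\le|C|\le2|I|$, given by an occurrence inside the window of $I$}{The largest $\ell\in[1\dd|C|]$ such that $I\subseteq\Cov(C[1\dd\ell])$, or $0$ if there is none}

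Let $\maxgap(Y)$ be the largest difference between consecutive elements of a set $Y$. For $I=[a\dd b]$ and a non-empty string $C$ we define
\[Y_I(C)=(\Occ(C)\cap I)\cup\{a,b+1\},\qquad \gap_I(C)=\max\{|C|,\ \maxgap(Y_I(C))\}.\]

\begin{lemma}[Gaps]\label{gaps}
Let $I=[a\dd b]$ be a basic interval and $Y=Y_I(C)$.
\begin{enumerate}[(a)]
\item If $|C|\ge|I|$ or $\Occ(C)\cap I=\emptyset$, then $\gap_I(C)=\max\{|C|,|I|\}$.
\item If $I$ has the left half $I'$ and the right half $I''$, then
\[\gap_I(C)=\max\{\gap_{I'}(C),\ \gap_{I''}(C),\ \min(Y\setminus I')-\max(Y\cap I')\}.\]
\item Suppose that $|C|\le2|I|$. Let $x=\max(\Occ(C)\cap[a-2|I|\dd a])$, where $\max\emptyset=-\infty$, and let $y=\min(Y\setminus\{a\})$. Then $I\subseteq\Cov(C)$ if and only if $\max\{\gap_I(C),\,y-x\}\le|C|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\maxgap(Y)\le|I|$, with equality if $\Occ(C)\cap I=\emptyset$.

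(b) The third term is the gap of $Y$ that leads out of $I'$. The gaps of $Y_{I'}(C)$ and $Y_{I''}(C)$ are all the other gaps of $Y$, together with one or two pieces of this one.

(c) A position is in $\Cov(C)$ exactly when the last occurrence starting at or before it reaches it. Hence $[a\dd y)\subseteq\Cov(C)$ if and only if $y-x\le|C|$. Likewise, for consecutive elements $u<u'$ of $Y\setminus\{a\}$, we have $[u\dd u')\subseteq\Cov(C)$ if and only if $u'-u\le|C|$. The only remaining gap of $Y$ is $y-a$, which is at most $y-x$.
\end{proof}

\begin{lemma}\label{structure}
After $\Oh(n\log n)$ time and space preprocessing, a $\Pref$ query takes $\Oh(\gamma_n)$ time. The part of the data structure that serves the intervals of one level has size $\Oh(n)$ and is built from the previous part in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
\textbf{Data structure.}
For each basic interval $I=[a\dd b]$ we store the suffix tree $\T_I$ of its window, equipped with Lemma~\ref{WA}(a). We annotate every node $v$ that is the locus of a non-empty factor of length at most $2|I|$. Let $C_v$ be the shortest factor with locus $v$, and let $X(v)$ be the set of positions of $T$ that correspond to the leaves in the subtree of $v$.

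Consider any $C$ with locus $v$ and $|C|\le2|I|$. An occurrence of $C$ that starts in $[a-2|I|\dd b]$ lies inside the window, so $\Occ(C)$ and $X(v)$ agree on this range. Thus $Y$, $x$ and $y$ in Lemma~\ref{gaps} depend only on $v$. We store
\[g(v)=\gap_I(C_v)\qquad\text{and}\qquad\tau(v)=\max\{g(v),\,y-x\}.\]
As $|C|\ge|C_v|$, the definition of $\gap_I$ and Lemma~\ref{gaps}(c) give
\begin{equation}\label{node}
\gap_I(C)=\max\{|C|,g(v)\}\qquad\text{and}\qquad I\subseteq\Cov(C)\iff\tau(v)\le|C|.
\end{equation}
We also store $\best(v)$, the largest $\sd(u)$ over the proper non-root ancestors $u$ of $v$ with $\tau(u)\le\sd(u)$, or $0$ if there is no such ancestor.

\smallskip\noindent\textbf{Queries.}
We find the locus $v$ of $C$ in $\T_I$. If $\tau(v)\le|C|$, we return $|C|$. Otherwise, by~\eqref{node}, no prefix of $C$ with locus $v$ qualifies. For a proper non-root ancestor $u$, the longest prefix of $C$ with locus $u$ has length $\sd(u)$. By~\eqref{node}, it qualifies if $\tau(u)\le\sd(u)$, and otherwise no prefix with locus $u$ does. So we return $\best(v)$.

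\smallskip\noindent\textbf{Construction.}
The windows of one level have total length at most $5n$. One radix sort of the pairs (window, letter) replaces the letters of each window by their ranks in it, and then Lemma~\ref{WA} builds the trees in $\Oh(n)$ time.

A bottom-up traversal of $\T_I$ finds the minimum and the maximum of $X(v)$ in $[a-2|I|\dd a]$, in $(a\dd b]$ and, if $|I|>1$, in each half of $I$. This yields $x$, $y$, the third term in Lemma~\ref{gaps}(b), and an element of $\Occ(C_v)$ in each half that contains one.

If $|I|=1$, then $g(v)=|C_v|$. Otherwise we apply Lemma~\ref{gaps}(b), for which we need $\gap_H(C_v)$ for both halves $H$. Either Lemma~\ref{gaps}(a) gives this value, or $|C_v|<|H|$ and we know an occurrence of $C_v$ that starts in $H$. That occurrence lies inside the window of $H$, so by~\eqref{node} we can read the value at the locus of $C_v$ in $\T_H$. These $\Oh(|H|)$ loci are found in one batch, in $\Oh(|H|)$ time. Finally, a top-down traversal computes $\best$. Altogether $\T_I$ is annotated in $\Oh(|I|)$ time.
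\end{proof}

\section{Internal Shortest Cover Queries}
Fix a factor $S=T[i\dd j]$. We write $\kappa=\lfloor\log_2|S|\rfloor$, $P_c=S[1\dd c]$ and $B_k=B_k(S)$. If $B_k\ne\emptyset$, we let $s_k=\min B_k$.

\subsection{Zones of a Factor}
The $k$th \emph{zone} of $S$ consists of its first $2^k$ and its last $2^k$ positions:
\[Z_k(S)=\{t\in[i\dd j]:\ \min\{t-i,\,j-t\}<2^k\}.\]
In particular, $Z_\kappa(S)=[i\dd j]$.

\begin{lemma}[Zones]\label{zones}
Let $C$ and $D$ be borders of $S$ with $|C|\le|D|<2^{k+1}$.
\begin{enumerate}[(a)]
\item If $|C|\ge2^k$, then $Z_k(S)\subseteq\Cov(C)$.
\item If $Z_k(S)\subseteq\Cov(C)$, then $C$ is a cover of $D$.
\end{enumerate}
In particular, a border $C$ is a cover of $S$ if and only if $[i\dd j]\subseteq\Cov(C)$.
\end{lemma}
\begin{proof}
For (a), take the occurrences of $C$ at the two ends of $S$.

For (b), note that $C$ is a border of $D$, so only the positions $r$ of $D$ with $|C|<r\le|D|-|C|$ need attention. If $r\le2^k$, align $D$ with the beginning of $S$. Otherwise $|D|-r<2^k$, and we align $D$ with the end of $S$. In both cases $r$ falls on a position of $Z_k(S)$, and hence into an occurrence of $C$. By the bounds on $r$, this occurrence lies inside the chosen copy of $D$.

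The last statement follows by taking $D=S$ and $k=\kappa$.
\end{proof}

Let $\I_k(S)$ be the set of intervals of the form $(q2^k\dd(q+1)2^k]$ that intersect $Z_{k+1}(S)\setminus Z_k(S)$. This difference consists of at most two intervals of length at most $2^k$. Hence $|\I_k(S)|\le4$, and $\I_k(S)$ is computed in $\Oh(1)$ time.

\begin{observation}\label{legal}
Every $I\in\I_k(S)$ is a basic interval contained in $[i\dd j]$. For every border $C$ of $S$ with $|C|<2^{k+1}$, we can compute $\Pref(I,C)$ in $\Oh(\gamma_n)$ time.
\end{observation}
\begin{proof}
Some $t\in I=[a\dd b]$ satisfies $|I|\le\min\{t-i,j-t\}<2|I|$. The first inequality gives $I\subseteq[i\dd j]$. If $t-i<2|I|$, then $a-2|I|<i\le a$, so the occurrence of $C$ that starts at $i$ lies inside the window of $I$. Otherwise, by symmetry, the occurrence that ends at $j$ does.
\end{proof}

\subsection{A Stack of Borders}
Algorithm~\ref{stack} decides which of the lengths $s_k$ belong to $\allcov(S)$.

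\medskip
\begin{algorithm}[H]
start with an empty stack\;
\For{$k:=0$ \KwTo $\kappa$}{
  \lIf{$B_k\ne\emptyset$}{push $s_k$}
  \ForEach{$I\in\I_k(S)$}{
    \lWhile{the stack is non-empty and its top $c$ has $\Pref(I,P_c)<c$}{pop}
  }
}
\Return{the stack}\;
\caption{Covers among the first borders of the progressions}\label{stack}
\end{algorithm}

\begin{lemma}\label{first}
Algorithm~\ref{stack} takes $\Oh(\gamma_n\log n)$ time and returns exactly those $s_k$ that belong to $\allcov(S)$. The smallest of them is $\shcov(S)$.
\end{lemma}
\begin{proof}
In round $k$ all lengths on the stack are below $2^{k+1}$, so Observation~\ref{legal} applies. Each $\Pref$ query either causes a pop or ends a while-loop. Thus there are at most $5(\kappa+1)$ queries.

A length $c$ is popped only if $I\not\subseteq\Cov(P_c)$ for some $I\subseteq[i\dd j]$, so no cover of $S$ is popped. For the converse, we show that at the start of round $k$:
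\begin{enumerate}[(i)]
\item $Z_k(S)\subseteq\Cov(P_c)$ for every $c$ on the stack;
\item if $c$ lies below $c'$ on the stack, then $P_c$ is a cover of $P_{c'}$.
\end{enumerate}
Both hold for the empty stack. Pushing $s_k$ preserves (i) by Lemma~\ref{zones}(a). It preserves (ii) by (i) and Lemma~\ref{zones}(b) with $D=P_{s_k}$. Popping preserves both. When the while-loop for $I$ ends, $I\subseteq\Cov(P_c)$ holds for the top $c$, if there is one. By (ii) and Observation~\ref{mono}, it then holds for every $c$ on the stack. The intervals of $\I_k(S)$ contain all of $Z_{k+1}(S)\setminus Z_k(S)$, so (i) holds for $k+1$ at the end of the round. After the last round, (i) and Lemma~\ref{zones} show that all remaining lengths belong to $\allcov(S)$.

Finally, by Lemma~\ref{zones}, $P_{s_k}$ is a cover of $P_c$ for every $c\in B_k$. Observation~\ref{mono} therefore gives
\begin{equation}\label{head}
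B_k\cap\allcov(S)\ne\emptyset\ \Longrightarrow\ s_k\in\allcov(S).
\end{equation}
So $\shcov(S)$ is one of the lengths $s_k$.
\end{proof}

\section{Internal All Covers Queries}
Call an index $k$ \emph{live} if Algorithm~\ref{stack} returns $s_k$. By~\eqref{head}, only the progressions with live indices contain lengths of covers. By Lemma~\ref{zones} we have $B_\kappa\subseteq\allcov(S)$, and $|S|\in B_\kappa$, so $\kappa$ is live. It remains to deal with the other live indices.

\subsection{Cutting a Progression}
\begin{lemma}\label{cut}
Let $k<k'$ be consecutive live indices, $K=T[i\dd i+s_{k'})$ and $d=\max B_k$. Define
\[\mu=\min\bigl(\{d\}\cup\{\Pref(I,P_d):\ I\in\I_h(K),\ k\le h<k'\}\bigr).\]
Then $B_k\cap\allcov(S)=B_k\cap[1\dd\mu]$.
\end{lemma}
\begin{proof}
Let $c\in B_k$. All the intervals $I$ above are contained in $[i\dd j]$, and $P_c$ is a prefix of $P_d$. So if $P_c$ is a cover of $S$, then $c\le\mu$.

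Now assume that $c\le\mu$. The string $P_c$ is a border of $K$, and $K$ is a cover of $S$. By Lemma~\ref{zones} applied to $K$, and by Observation~\ref{mono}, it suffices to show that $J=[i\dd i+s_{k'})$ is contained in $\Cov(P_c)$. We first note that
\begin{equation}\label{long}
\text{every position of $J$ belongs to $\Cov(P_e)$ for some $e\in[c\dd d]$.}
\end{equation}
Indeed, for a position in $Z_k(K)$ we take $e=c$. Any other position of $J=Z_{k'}(K)$ lies in some $I\in\I_h(K)$ with $k\le h<k'$, and we take $e=\Pref(I,P_d)\ge\mu$.

Write $s=s_k$. If $c=d$, we are done by~\eqref{long}. If $c=s$, we are done because $k$ is live. So let $s<c<d$, and let $p$ be the difference of the progression $B_k$. From $s+2p\le d<2s$ we get $2p<s$. As $P_{d-p}$ is a border of $P_d$, the string $P_d$ is a prefix of $U^\infty$ for $U=P_p$. Moreover, $U$ is primitive. Otherwise $P_d$ would have a period $p'<p$, and $d-p'$ would be an element of $B_k$ strictly between $d-p$ and $d$.

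Since $P_s$ is a cover of $S$, it is a cover of $K$ by Lemma~\ref{zones}(b). Hence it is enough to show that each occurrence $[x\dd x+s)\subseteq J$ of $P_s$ is contained in an occurrence of $P_c$ in $T$. By~\eqref{long}, the position $x+p$ belongs to an occurrence $[y\dd y+e)$ of some $P_e$ with $c\le e\le d$. If $y\le x$, then the copy of $U$ at $x$ lies inside this occurrence of $P_e$. If $x<y\le x+p$, then the copy of $U$ at $y$ lies inside the occurrence of $P_s$, because $2p<s$. In both cases primitivity gives $x\equiv y\pmod p$.

Therefore the union of the two occurrences spells a prefix of $U^\infty$ that starts at $z=\min\{x,y\}$. Let $w=\max\{z,\,x+s-c\}$. As $c\equiv s\pmod p$, we have $w\equiv z\pmod p$. Also,
\[z\le w\le x\qquad\text{and}\qquad x+s\le w+c\le\max\{x+s,\,y+e\}.\]
So $[w\dd w+c)$ lies inside the union, is an occurrence of $P_c$, and contains $[x\dd x+s)$.
\end{proof}

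\begin{example}
Let $S=T=(ab)^7a\,(ab)^5a\,(ab)^7a$. The non-empty progressions are $B_0=\{1\}$, $B_1=\{3\}$, $B_2=\{5,7\}$, $B_3=\{9,11,13,15\}$ and $B_5=\{41\}$. Algorithm~\ref{stack} returns $3,5,9,41$. For $k=3$ and $k'=5$ we get $\mu=11$, since no longer prefix of $P_{15}$ has an occurrence containing position $16$. Altogether $\allcov(S)=\{3,5,7,9,11,41\}$.
\end{example}

\subsection{Main Query Algorithm}
\begin{proof}[Proof of Theorem~\ref{main}]
We build the data structures of Lemmas~\ref{borders} and~\ref{structure}. A $\shcov$ query is answered by Lemma~\ref{first}. For an $\allcov$ query we run Algorithm~\ref{stack}, report the progression given by Lemma~\ref{cut} for each pair $k<k'$ of consecutive live indices, and report $B_\kappa$. These are at most $\kappa+1$ disjoint progressions.

One pair needs at most $4(k'-k)$ queries $\Pref(I,P_d)$. Each takes $\Oh(\gamma_n)$ time by Observation~\ref{legal} applied to $K$, because $P_d$ is a border of $K$ and $d<2^{h+1}$ for $h\ge k$. The differences $k'-k$ sum to at most $\kappa$, so the total time is $\Oh(\gamma_n\log n)$.
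\end{proof}

Both passes visit the levels in increasing order, so a batch of queries never needs the whole data structure at once.

\begin{corollary}\label{offline}
A batch of $m$ $\shcov$ or $\allcov$ queries can be answered in $\Oh((n+m)\log n)$ time and $\Oh(n+m)$ space, not counting the output.
\end{corollary}
\begin{proof}
Take $\gamma_n=\Oh(1)$. We build the levels of Lemma~\ref{structure} one after another and keep only the last two. At level $k$ we execute round $k$ of Algorithm~\ref{stack} for every query that has such a round. A stack is stored as the bit mask of its indices, which is an integer below $2n$. Its top is recovered in $\Oh(1)$ time from a table of highest set bits and Lemma~\ref{borders}.

Then we build the levels once more. At level $h$, an $\allcov$ query works only on its pair of consecutive live indices with $k\le h<k'$, if there is one. It stores this pair and the running minimum $\mu$, and it outputs the progression when $h=k'-1$. All its pairs are found by a single scan of the mask.
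\end{proof}

\section{Final Remarks}
Periodicity enters our argument only in the second half of the proof of Lemma~\ref{cut}, which $\shcov$ queries do not need. The only component of superlinear size is the data structure of Lemma~\ref{structure}. Corollary~\ref{offline} avoids storing it, but we do not know how to do so on-line.

\medskip\noindent\textbf{Open problem.}
Is there a data structure of size $\Oh(n)$ that answers $\shcov$ queries in $\Oh(\log n)$ time?

\begin{thebibliography}{99}
\bibitem{AM} W. Akram and T. Mieno. String indexing for maximal gap-bounded occurrence clusters. arXiv:2611.28734, 2026.

\bibitem{ALLS} A. Amir, G. M. Landau, M. Lewenstein, and D. Sokol. Dynamic text and static pattern matching. \emph{ACM Trans. Algorithms}, 3(2), 2007.

\bibitem{AFI} A. Apostolico, M. Farach, and C. S. Iliopoulos. Optimal superprimitivity testing for strings. \emph{Inf. Process. Lett.}, 39(1):17--20, 1991.

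\bibitem{BKPR} D. Belazzougui, D. Kosolobov, S. J. Puglisi, and R. Raman. Weighted ancestors in suffix trees revisited. In \emph{CPM}, 2021. arXiv:2103.00462.

\bibitem{BIP} O. Berkman, C. S. Iliopoulos, and K. Park. The subtree max gap problem with application to parallel string covering. \emph{Inf. Comput.}, 123(1):127--137, 1995.

\bibitem{BG} I. Boneh and S. Golan. Covers in optimal space. In \emph{CPM}, 2025. doi:10.4230/LIPIcs.CPM.2025.5.

\bibitem{Bre} D. Breslauer. An on-line string superprimitivity test. \emph{Inf. Process. Lett.}, 44(6):345--347, 1992.

\bibitem{IQQ} M. Crochemore, C. S. Iliopoulos, J. Radoszewski, W. Rytter, J. Straszy\'nski, T. Wale\'n, and W. Zuba. Internal quasiperiod queries. In \emph{SPIRE}, 2020. arXiv:2007.13471.

\bibitem{Far} M. Farach. Optimal suffix tree construction with large alphabets. In \emph{FOCS}, 1997.

\bibitem{IMP} C. S. Iliopoulos, D. W. G. Moore, and K. Park. Covering a string. \emph{Algorithmica}, 16(3):288--297, 1996.

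\bibitem{seeds} T. Kociumaka, M. Kubica, J. Radoszewski, W. Rytter, and T. Wale\'n. A linear-time algorithm for seeds computation. \emph{ACM Trans. Algorithms}, 16(2), 2020. arXiv:1107.2422.

\bibitem{KRRW} T. Kociumaka, J. Radoszewski, W. Rytter, and T. Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.}, 53(5), 2024. Preliminary version in \emph{SODA}, 2015. arXiv:1311.6235.

\bibitem{LS} Y. Li and W. F. Smyth. Computing the cover array in linear time. \emph{Algorithmica}, 32(1):95--106, 2002.

\bibitem{MS} D. Moore and W. F. Smyth. An optimal algorithm to compute all the covers of a string. \emph{Inf. Process. Lett.}, 50(5):239--246, 1994. Correction in 54(2):101--103, 1995.

\bibitem{RZ} J. Radoszewski and W. Zuba. Computing string covers in sublinear time. In \emph{SPIRE}, 2024. arXiv:2409.14559.
\end{thebibliography}

\end{document}
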